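\documentclass[10pt, a4paper]{article}
\usepackage{titlesec}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\conj}[1]{\overline{#1}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\Hb}{\mathcal{H}(b)}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\titleformat{\section}
{\normalfont\scshape\centering}{\thesection}{1em}{}
\titleformat{\subsection}
[runin]{\bfseries\scshape}{\thesubsection}{0.5em}{}

\begin{document}
\title{\textbf{A Hilbert space proof of the density of disc algebra functions in de Branges--Rovnyak spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct and elementary proof of the theorem of Aleman and Malman that the disc algebra functions in a de Branges--Rovnyak space form a dense subset. The approximants are obtained by solving a least squares problem.
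\end{abstract}

\section{Introduction}

Let $\D$ be the unit disc, $\T$ the unit circle and $m$ normalized Lebesgue measure on $\T$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product and norm of $L^2(\T)$, and $P_+$ for the orthogonal projection onto the Hardy space $H^2$. The bounded functions in $H^2$ make up $H^\infty$, and those which are continuous on the closed disc make up the disc algebra $\A$.

A symbol $\phi\in L^\infty(\T)$ gives rise to the Toeplitz operator $T_\phi f=P_+(\phi f)$ on $H^2$. For $b$ in the closed unit ball of $H^\infty$ put $D=(1-T_bT_{\conj b})^{1/2}$. The \textit{de Branges--Rovnyak space} of $b$ is the Hilbert space
$$\Hb=DH^2,\qquad \|f\|_b=\min\{\|h\|_2: h\in H^2,\ Dh=f\}.$$
Since $\|f\|_2\le\|f\|_b$, evaluation at each point of $\D$ is continuous on $\Hb$.

When $b$ is not an extreme point of the ball, Sarason \cite{sarason} showed that the polynomials are dense in $\Hb$, and a constructive proof was found by El-Fallah, Fricain, Kellay, Mashreghi and Ransford \cite{constr}. For extreme $b$ the space need not contain any non-zero polynomial. Nevertheless, Aleksandrov \cite{aleksandrov} proved that $\A\cap\Hb$ is dense whenever $b$ is inner, and Aleman and Malman \cite{am1}, answering a question of Fricain, extended this to all extreme points.

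The proof in \cite{am1} embeds $\Hb$ isometrically in $H^2\oplus L^2(\T)$, identifies the dual of $\A$ with the space of Cauchy transforms, and uses theorems of Vinogradov and of Khintchin and Ostrowski to show that a certain subspace is weak-* closed. These two theorems were removed from the argument in \cite{am2}, which treats a larger class of spaces, and Limani and Malman \cite{lm1} gave a short version for inner $b$. That version still needs duality, the embedding of the Cauchy transforms in $H^p$ for $p<1$, the Krein--\v{S}mulian theorem and Smirnov's maximum principle. In \cite{lm2} the same authors remark that they know of no constructive proof, even for inner $b$.

This note gives a proof which needs none of these tools and no model of $\Hb$. It treats extreme and non-extreme points alike.

\begin{thm}\label{main}
For every $b$ in the closed unit ball of $H^\infty$, the set $\A\cap\Hb$ is dense in $\Hb$.
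\end{thm}

As in \cite{constr} and \cite{lm2}, we approximate $f$ by $T_{\conj\phi}f$, where $\phi\in H^\infty$ is close to $1$. The difference lies in the choice of $\phi$. We expand $f$ in a rapidly convergent series of polynomials $p_k$, and minimize a weighted sum of the squared $L^2$-norms of $\phi$ and of the polynomials $T_{\conj\phi}p_k$. For the minimizer these $L^2$-bounds turn into uniform bounds, so that $\sum_k T_{\conj\phi}p_k$ converges uniformly. This is carried out in Section 3, after two known facts about Toeplitz operators have been recalled, with proofs, in Section 2.

\section{Preliminaries}

\subsection{Toeplitz operators on $\Hb$.} The first fact is standard, see \cite[Chapter II]{sarason}.

\begin{prop}\label{contraction}
If $\phi\in H^\infty$, $\|\phi\|_\infty\le1$ and $f\in\Hb$, then $T_{\conj\phi}f\in\Hb$ and $\|T_{\conj\phi}f\|_b\le\|f\|_b$.
\end{prop}

\begin{proof}
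For $h\in H^2$ we have
$$\|Dh\|_2^2=\|h\|_2^2-\|P_+(\conj bh)\|_2^2=\int_\T(1-|b|^2)|h|^2\,dm+\inf_{u\in H^2}\|\conj bh-u\|_2^2 .$$
Neither term on the right increases when $h$ is replaced by $\phi h$, because $|\phi|\le1$ and $\phi H^2\subset H^2$. Hence $Dh\mapsto DT_\phi h$ is well defined and extends to a contraction $R$ on $H^2$. Taking adjoints in $DT_\phi=RD$ gives $T_{\conj\phi}D=DR^*$. If $f=Dh$ with $\|h\|_2=\|f\|_b$, then $T_{\conj\phi}f=D(R^*h)$ and $\|R^*h\|_2\le\|f\|_b$.
\end{proof}

\subsection{Symbols close to $1$.} The second fact is the Toeplitz approximation theorem of \cite[Section 5]{constr}.

\begin{prop}\label{convergence}
If $\phi_n\in H^\infty$, $\|\phi_n\|_\infty\le1$ and $\phi_n(0)\to1$, then $T_{\conj{\phi_n}}f\to f$ in $\Hb$ for every $f\in\Hb$.
\end{prop}

\begin{proof}
Put $f_n=T_{\conj{\phi_n}}f$. We have $\|1-\phi_n\|_2^2\le2-2\operatorname{Re}\phi_n(0)\to0$, so for $\lambda\in\D$,
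\begin{equation}\label{pointwise}
|f(\lambda)-f_n(\lambda)|=\Big|\int_\T\frac{(1-\conj{\phi_n})f}{1-\lambda\conj z}\,dm\Big|\le\frac{\|1-\phi_n\|_2\|f\|_2}{1-|\lambda|}\to0 .
\end{equation}
By Proposition \ref{contraction}, $\|f_n\|_b\le\|f\|_b$. As the reproducing kernels span a dense subspace of $\Hb$, it follows that $f_n\to f$ weakly in $\Hb$. Therefore
\[\|f-f_n\|_b^2\le2\|f\|_b^2-2\operatorname{Re}\langle f_n,f\rangle_b\to0.\qedhere\]
\end{proof}

\section{Proof of the main result}

The symbols are supplied by the next lemma. Its proof is the wandering vector argument familiar from Beurling's theorem (see \cite{helson}), applied to the graph of a Hankel operator. Closely related identities occur in the Janashia--Lagvilava method of spectral factorization \cite{jle} and in Riemann--Hilbert factorization for the $SU(2)$ nonlinear Fourier transform \cite{amt}. What appears to be new is the use of such an identity to produce continuous functions.

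\begin{lemma}\label{key}
Let $g_1,g_2,\ldots\in H^\infty$ satisfy $s=\sum_k\|g_k\|_2^2<\infty$. Then there exists $\phi\in H^\infty$ such that $\phi(0)\ge(1+s)^{-1/2}$ and
$$|\phi|^2+\sum_{k=1}^\infty|T_{\conj\phi}g_k|^2=1\quad\text{a.e. on }\T .$$
\end{lemma}

\begin{proof}
Let $X$ be the space of all $u\in H^2$ for which
$$\|u\|_X^2=\|u\|_2^2+\sum_k\|P_+(\conj ug_k)\|_2^2<\infty .$$
This norm comes from the inner product
$$\langle u,v\rangle_X=\langle u,v\rangle+\sum_k\big\langle P_+(\conj vg_k),P_+(\conj ug_k)\big\rangle .$$
A Cauchy sequence in $X$ converges in $H^2$. Since each map $u\mapsto P_+(\conj ug_k)$ is continuous on $H^2$, Fatou's lemma shows that it also converges in $X$. Thus $X$ is a Hilbert space, evaluation at $0$ is continuous on it, and $\|1\|_X^2=1+s$.

Let $v$ be the element of least norm in $\{u\in X:u(0)=1\}$, and put $\phi=v/\|v\|_X$. Then $\phi(0)=1/\|v\|_X\ge(1+s)^{-1/2}$, and $\phi$ is orthogonal to every element of $X$ which vanishes at $0$. Write
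$$\psi_k=P_+(\conj\phi g_k),\qquad w=|\phi|^2+\sum_k|\psi_k|^2,$$
so that $\int_\T w\,dm=\|\phi\|_X^2=1$.

Fix $j\ge1$. Multiplication by $\conj z^j$ preserves $L^2(\T)\ominus H^2$, hence
$$P_+(\conj{z^j\phi}\,g_k)=P_+(\conj z^j\psi_k).$$
The right side has norm at most $\|\psi_k\|_2$, so $z^j\phi\in X$. This function vanishes at $0$, and since $\psi_k\in H^2$ we get
$$0=\langle z^j\phi,\phi\rangle_X=\langle z^j\phi,\phi\rangle+\sum_k\langle\psi_k,\conj z^j\psi_k\rangle=\int_\T z^jw\,dm .$$
As $w$ is real, the last integral also vanishes for $j\le-1$. Thus $w$ has the same Fourier coefficients as the constant $1$, that is, $w=1$ a.e. In particular $\phi\in H^\infty$ and $\psi_k=T_{\conj\phi}g_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f\in\Hb$. For $k\ge1$ choose a Taylor polynomial $q_k$ of $f$ with $\|f-q_k\|_2\le4^{-k}$, and put $q_0=0$ and $p_k=q_k-q_{k-1}$. Then
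$$f=\sum_{k=1}^\infty p_k\ \text{ in }H^2,\qquad C=\sum_{k=1}^\infty4^k\|p_k\|_2^2<\infty .$$
For each $n\ge1$, Lemma \ref{key} with $g_k=2^kp_k/n$ gives $\phi_n\in H^\infty$ such that
$$\|\phi_n\|_\infty\le1,\qquad\phi_n(0)\ge(1+C/n^2)^{-1/2},\qquad\|T_{\conj{\phi_n}}p_k\|_\infty\le n2^{-k}\quad(k\ge1).$$
Each $T_{\conj{\phi_n}}p_k$ is a polynomial, because the Fourier coefficients of $\conj{\phi_n}p_k$ vanish above the degree of $p_k$. Hence the $H^2$-convergent series
$$T_{\conj{\phi_n}}f=\sum_{k=1}^\infty T_{\conj{\phi_n}}p_k$$
consists of polynomials and converges uniformly on the closed disc, so that $T_{\conj{\phi_n}}f\in\A$. By Propositions \ref{contraction} and \ref{convergence}, these functions belong to $\Hb$ and converge there to $f$.
\end{proof}

\begin{rem}
The approximants depend on $f$ but not on $b$, and the same proof applies to any Hilbert space $\hil$ continuously contained in $H^2$ on which the backward shift $T_{\conj z}$ acts contractively. Only Proposition \ref{contraction} has to be checked. If $\sigma_n$ are the Fej\'er means of $\phi$, then von Neumann's inequality gives $\|T_{\conj{\sigma_n}}f\|_\hil\le\|\sigma_n\|_\infty\|f\|_\hil\le\|f\|_\hil$, while $T_{\conj{\sigma_n}}f\to T_{\conj\phi}f$ pointwise in $\D$ as in \eqref{pointwise}. By weak compactness, $T_{\conj\phi}f\in\hil$ and $\|T_{\conj\phi}f\|_\hil\le\|f\|_\hil$. This recovers the more general density theorem \cite[Theorem 1.1]{am2}.
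\end{rem}

\end{document}
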